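\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp regularity for harmonic functions]{Sharp regularity for the algebra of harmonic functions of a matrix-valued transfer operator}
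\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a transfer operator with a continuous $d\times d$ matrix weight and a positive invertible fixed point. We prove that its continuous fixed points form a finite dimensional operator system, and we find exactly which moduli of continuity of the weight force them to form a $C^*$-algebra. The answer is the square Dini condition for $d\le 2$ and the Dini condition for $d\ge3$. For normalized weights it is the square Dini condition for every $d$. For Dini weights we identify the whole algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper is about the fixed points of a transfer operator with a matrix weight, and about the regularity that is needed in order to multiply them. Let $r$ be an expanding finite-to-one map of a compact space $X$, and let $m$ be a continuous function on $X$ with values in the $d\times d$ matrices, called the \emph{filter}. The transfer operator acts on matrix-valued functions by
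\[
Rf(x)=\sum_{ry=x}m(y)^*f(y)m(y).
\]
Its continuous fixed points are the \emph{harmonic functions}, and they form a space $\HH$.

The standard source of such operators is wavelet theory. There $X$ is a torus and $m$ is the symbol of a refinement equation. The correlation matrix of the scaling functions is harmonic, and the orthogonality of their translates is tested on $\HH$; see \cite{Law91,LW00}. Wavelet filters are singular at some points and $R$ need not be irreducible, so $\HH$ can have any finite dimension.

Dutkay and R\o ysland \cite[Section 4]{DR07} proved that if $m$ is Lipschitz and some $h\in\HH$ is positive and invertible, then $\HH$ is a finite dimensional $C^*$-algebra. Their proof rests on the quasi-compactness of $R$ on Lipschitz functions. For low-pass filters they identified one simple summand of this algebra.

We show that finite dimensionality needs nothing beyond the continuity of $m$. The product does need regularity, and we determine how much. In each row of the following table, the condition on the right is \emph{necessary and sufficient} for $\HH$ to be a $C^*$-algebra for all filters of the given kind with modulus of continuity $O(\omega)$ (Corollary \ref{cor:sharp}).
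\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l}
Filters & Condition on $\omega$\\ \hline
$R1=1$, any $d$ & $\int_0^1\omega(t)^2\,dt/t<\infty$\\
some $h\in\HH$ positive and invertible, $d\le2$ & $\int_0^1\omega(t)^2\,dt/t<\infty$\\
some $h\in\HH$ positive and invertible, $d\ge3$ & $\int_0^1\omega(t)\,dt/t<\infty$\\
$\sup_n\|R^n\|<\infty$, $d\ge3$ & $\int_0^1\omega(t)\,dt/t<\infty$
\end{tabular}
\end{center}
The conditions are necessary already for the doubling map of the circle. For Dini filters with a positive invertible harmonic function we also identify all the summands of $\HH$. This completes the description begun in \cite{DR07} for Lipschitz filters.

In the scalar case, Conze and Raugi \cite{CR90} described harmonic functions by means of the invariant compact sets of a Markov chain, and our Theorems \ref{th:embed} and \ref{th:onto} are matrix versions of their picture. The sequel \cite{DR08} to \cite{DR07} puts a product on the bounded \emph{measurable} harmonic functions; the difficulty here is the continuity of the product. That the fixed space of a general Markov operator on continuous functions need not be a lattice is known, see \cite{Glu15}.

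We borrow ideas from three further places. Our substitute for invariant sets is built from the dark subspaces of Maassen and K\"ummerer \cite{MK06}. Lemmas \ref{lem:pur} and \ref{lem:contr} adapt arguments that were given for a fixed family of matrices in \cite{MK06,BFPP19,BPS24}, and the last of these papers also studies the unitary transport inside dark subspaces. Square summability was introduced for scalar $g$-measures by Johansson and \"Oberg \cite{JO03}, and the first half of Lemma \ref{lem:key} is a matrix counterpart of the Hellinger estimate in \cite{JOP07}. Finally, the periodic orbits that leak through a cusp of the filter in Theorem \ref{th:all} go back to Dobri\'c, Gundy and Hitczenko \cite{DGH00}; see also \cite{Jon15}.

Section \ref{sec:tran} fixes the setting. In Section \ref{sec:dark} we introduce certain minimal families of dark subspaces, called sinks, and show that a continuous filter has only finitely many. Section \ref{sec:alg} contains the positive results. Restriction to the sinks embeds $\HH$ in an explicit finite dimensional $C^*$-algebra (Theorem \ref{th:embed}). The image is a subalgebra under the conditions in the first three rows of the table (Theorem \ref{th:main}), and it is the whole algebra for Dini filters (Theorem \ref{th:onto}). In Section \ref{sec:ex} we treat low-pass filters and then prove sharpness. In particular, once the square Dini condition fails, every operator system allowed by Theorem \ref{th:embed} occurs.

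\section{Transfer operators}\label{sec:tran}

The example to keep in mind is the one from wavelet theory.

\begin{example}\label{ex:torus}
Let $X=\R^n/\Z^n$ and $r(x)=Ax$, where $A$ is an integer matrix with all eigenvalues outside the closed unit disc. Each point has $|\det A|$ preimages, and the inverse branches of $r$ are contractions for a suitable norm on $\R^n$.
\end{example}

\subsection{The setting}
Let $X$ be a compact metric space and $r:X\to X$ a continuous map under which every point has exactly $q$ preimages. We assume that there is $\theta\in(0,1)$ with the following property. Whenever $t=\dist(x,x')$ is smaller than a fixed positive constant, there is a bijection $y\mapsto y'$ from $r^{-1}x$ to $r^{-1}x'$ with $\dist(y,y')\le\theta t$. We fix such bijections and iterate them. Thus each $y\in r^{-n}x$ has a partner $y'\in r^{-n}x'$ with
\[
\dist(y,y')\le\theta^nt,\qquad r(y')=(ry)'.
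\]
A point of $r^{-n}x$ is always considered together with its level $n$. These assumptions hold in Example \ref{ex:torus}, for full shifts, and in the covering space setting of \cite{DR07}.

Let $\xi$ be a Lipschitz Hermitian vector bundle of rank $d$ over $X$. We realize it as the range of a Lipschitz field of orthogonal projections in a trivial bundle, so that bundle maps become matrix-valued functions. The continuous bundle maps of $\xi$ form a $C^*$-algebra $\End(\xi)$. For matrices, $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$ denote the operator, trace and Hilbert--Schmidt norms. The orthogonal projection onto a subspace $D$ is $P_D$.

\begin{definition}
A \emph{filter} is a continuous family of linear maps $m(y):\xi_{ry}\to\xi_y$. We put $m^{(n)}(y)=m(y)m(ry)\cdots m(r^{n-1}y)$. The \emph{transfer operator} $R$ on $\End(\xi)$ and its powers are given by
\[
R^nf(x)=\sum_{y\in r^{-n}x}m^{(n)}(y)^*f(y)m^{(n)}(y).
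\]
We use the same formula for bounded discontinuous $f$. We write
\[
\HH=\{a\in\End(\xi):Ra=a\}.
\]
A \emph{unit} is an $h\in\HH$ that is positive and invertible. The filter is \emph{normalized} if $R1=1$.
\end{definition}

The spaces $M_n(\HH)$ carry the pointwise adjoint and order. When we say that $\HH$ \emph{is a $C^*$-algebra}, we mean that it is completely order isomorphic to one. In our counterexamples it is not even order isomorphic to one.

A \emph{modulus} is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. A function $f$ \emph{has modulus $\omega$} if $\|f(x)-f(x')\|\le C\omega(\dist(x,x'))$ for some $C$. Every continuous function on $X$ has a modulus. We call $\omega$, and the functions with this modulus, \emph{Dini} or \emph{square Dini} if, respectively,
\[
\int_0^1\omega(t)\frac{dt}t<\infty\qquad\text{or}\qquad\int_0^1\omega(t)^2\frac{dt}t<\infty .
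\]
For any $t>0$ and $\theta\in(0,1)$, these conditions are equivalent to the convergence of $\sum_n\omega(\theta^nt)$ and of $\sum_n\omega(\theta^nt)^2$. If such a sum converges, it tends to $0$ with $t$.

For nearby points $y,y'$ we identify $\xi_y$ with $\xi_{y'}$ by the unitary part of the orthogonal projection $\xi_y\to\xi_{y'}$. This moves unit vectors by $O(\dist(y,y'))$. Since $t=O(\omega(t))$ near $0$, a filter with modulus $\omega$ satisfies
\begin{equation}\label{eq:mod}
\|m(y')-m(y)\|\le C\omega(\theta^{n-1}t)\qquad(y\in r^{-n}x,\ n\ge1).
\end{equation}
Throughout, $t=\dist(x,x')$, and $o(1)$ denotes a quantity that tends to $0$ with $t$, uniformly in $n$ and $y$.

The next lemma is the usual equicontinuity argument for summable variations, as in \cite{Wal75}.

\begin{lemma}\label{lem:dini}
Suppose that $m$ is Dini and $\sup_n\|R^n\|<\infty$. Then $\dim\HH<\infty$. For each $f\in\End(\xi)$ the sequence $R^nf$ is equicontinuous and its Ces\`aro means converge uniformly. The limit $T_1f$ defines a completely positive projection onto $\HH$.
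\end{lemma}

\begin{proof}
Define $W_j:\bigoplus_{y\in r^{-(j-1)}x}\xi_y\to\bigoplus_{z\in r^{-j}x}\xi_z$ by $(W_jv)_z=m(z)v_{rz}$, and define $W_j'$ likewise for $x'$. Products of consecutive $W_j$, or of consecutive $W'_j$, have norm at most $\sup_n\|R^n1\|^{1/2}$. Telescoping and \eqref{eq:mod} give
\[
\|W_n\cdots W_1-W_n'\cdots W_1'\|\le C\sum_{j\ge0}\omega(\theta^jt).
\]
Hence
\[
\|R^nf(x)-R^nf(x')\|\le C\|f\|\sum_{j\ge0}\omega(\theta^jt)+C\max_{y\in r^{-n}x}\|f(y)-f(y')\|.
\]
This proves equicontinuity, and the statements about $T_1$ follow from the Arzel\`a--Ascoli theorem and the mean ergodic theorem. For $f\in\HH$ we let $n\to\infty$ and find that the unit ball of $\HH$ is equicontinuous, hence compact.
\end{proof}

\subsection{Normalization}
Suppose that $m$ has modulus $\omega$ and a unit $h$. Then
\[
\tilde m(y)=h(y)^{1/2}m(y)h(ry)^{-1/2}
\]
is normalized, and $f\mapsto h^{-1/2}fh^{-1/2}$ conjugates $R$ to the transfer operator of $\tilde m$. In particular $\sup_n\|R^n\|<\infty$. As $h$ is only continuous, $\tilde m$ need not have modulus $\omega$. However, with $\tau_y=h(y')^{1/2}h(y)^{-1/2}$ we have
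\[
\tilde m(y')\tau_{ry}-\tau_y\tilde m(y)=h(y')^{1/2}\big(m(y')-m(y)\big)h(ry)^{-1/2},
\]
so that
\begin{equation}\label{eq:tau}
\|\tilde m(y')\tau_{ry}-\tau_y\tilde m(y)\|\le C\omega(\theta^{n-1}t)\qquad(y\in r^{-n}x,\ n\ge1).
\end{equation}
Moreover, $\tau_y\to1$ uniformly as $\dist(y,y')\to0$.

\section{Dark subspaces}\label{sec:dark}

In this section the filter is continuous and has a unit. We pass to $\tilde m$ and drop the tilde. So $R1=1$, and \eqref{eq:tau} holds with a modulus $\omega$ of the original filter.

A \emph{state} over $x$ is a positive operator $\rho$ on $\xi_x$ of trace one. The states form a compact space $\Sigma$. If $y\in r^{-n}x$, $n\ge0$, and
\[
p=\tr\big(m^{(n)}(y)\rho\, m^{(n)}(y)^*\big)>0,
\]
we call $p^{-1}m^{(n)}(y)\rho\, m^{(n)}(y)^*$ a \emph{descendant} of $\rho$ of level $n$ and weight $p$. The weights at each level add up to $1$. A set is \emph{invariant} if it contains the descendants of its members. By the pairing of preimages, a given descendant and its weight persist and vary continuously under small changes of $\rho$. In particular, the closure of the set of descendants of $\rho$ is invariant.

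\begin{definition}
A nonzero subspace $D\subset\xi_x$ is \emph{dark} if, for all $n$ and all $y\in r^{-n}x$, there is $\lambda_D(y)\ge0$ with
\[
\|m^{(n)}(y)v\|=\lambda_D(y)\|v\|\qquad(v\in D).
\]
Put $D_y=m^{(n)}(y)D$. If $\lambda_D(y)>0$, then $D_y$ is dark and is called a \emph{descendant} of $D$, and
\[
U_y=\lambda_D(y)^{-1}m^{(n)}(y)|_D:D\to D_y
\]
is unitary. A \emph{sink} is a minimal nonempty compact invariant family $\D$ of dark subspaces of a fixed dimension, whose members are all maximal under inclusion among dark subspaces. We write $\Sigma_\D$ for the compact set of states whose range lies in a member of $\D$.
\end{definition}

Compactness refers to the Grassmann bundle, in which the dark subspaces form a closed set. Distinct sinks have no common member. For $d=1$ the sinks are the minimal invariant compact sets of \cite{CR90}. Note that $\sum_{y\in r^{-n}x}\lambda_D(y)^2=1$.

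Let $H$ be a finite dimensional Hilbert space and let $B:H\to\xi_x$ have $\|B\|_2=1$. Since $R1=1$, there is a random backward orbit $y_0=x,y_1,y_2,\dots$ in which $y_n=y$ with probability $\|m^{(n)}(y)B\|_2^2$. Put
\[
Y_n=m^{(n)}(y_n)B/\|m^{(n)}(y_n)B\|_2.
\]
Let $\mathcal C$ be the closure of the set of all possible values of the pairs $(y_n,Y_n)$, $n\ge0$. Let $\mathcal C_0$ consist of those $(y,Y)\in\mathcal C$ for which the range of $Y$ is dark.

\begin{lemma}\label{lem:pur}
The set $\mathcal C_0$ is nonempty, and $\E F(y_n,Y_n)\to0$ for every continuous function $F$ on $\mathcal C$ that vanishes on $\mathcal C_0$.
\end{lemma}

\begin{proof}
The matrices $Y_n^*Y_n$ form a bounded martingale, so they converge in $L^1$. Define
\[
\Delta_l(y,Y)=\sum_{z\in r^{-l}y}\big\|Y^*m^{(l)}(z)^*m^{(l)}(z)Y-\|m^{(l)}(z)Y\|_2^2\,Y^*Y\big\|\le2 .
\]
Then $\E\Delta_l(y_n,Y_n)=\E\|Y_{n+l}^*Y_{n+l}-Y_n^*Y_n\|\to0$ as $n\to\infty$. The function $\Delta=\sum_l2^{-l}\Delta_l$ is continuous on the compact set $\mathcal C$, its zero set is $\mathcal C_0$, and $\E\Delta(y_n,Y_n)\to0$. So $\mathcal C_0\neq\emptyset$. Finally, for each $\eps>0$ there is $C_\eps$ with $|F|\le\eps+C_\eps\Delta$.
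\end{proof}

\begin{lemma}\label{lem:exist}
Every nonempty closed invariant set $Z\subset\Sigma$ meets $\Sigma_\D$ for some sink $\D$.
\end{lemma}

\begin{proof}
Take $\rho\in Z$ and $B=\rho^{1/2}$. If $(y,Y)\in\mathcal C_0$, then $YY^*$ belongs to $Z$ and has dark range. Among the dark subspaces that contain the range of some member of $Z$, take those of largest dimension. They form a nonempty compact invariant family of maximal dark subspaces. By Zorn's lemma it contains a sink.
\end{proof}

For a dark subspace $D\subset\xi_x$ and $y\in r^{-n}x$, put
\[
\sigma_D(y)=\|(1-P_{D_y})m^{(n)}(y)\|,\qquad c_n(D)=\sum_{y\in r^{-n}x}\lambda_D(y)\sigma_D(y).
\]

\begin{lemma}\label{lem:contr}
On a sink $\D$, the functions $c_n$ tend to $0$ uniformly.
\end{lemma}

\begin{proof}
Fix $D\in\D$ over $x$ and take $B=d^{-1/2}1$ on $H=\xi_x$. For $(y,Y)\in\mathcal C$ the map $Y|_D$ is a multiple of an isometry, and $YD\in\D$ unless $Y|_D=0$. Therefore
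\[
F(y,Y)=\|Y|_D\|\,\|(1-P_{YD})Y\|
\]
is continuous on $\mathcal C$. If the range of $Y$ is dark and $Y|_D\ne0$, then this range equals $YD$ by maximality. So $F$ vanishes on $\mathcal C_0$, and $c_n(D)=d\,\E F(y_n,Y_n)\to0$.

Each $c_n$ is continuous on $\D$, and $c_n\le\sqrt d$ by the Cauchy--Schwarz inequality. If $\lambda_D(y)>0$ and $z\in r^{-l}y$, then $\lambda_D(z)=\lambda_{D_y}(z)\lambda_D(y)$. Also $\sigma_D(z)\le\sigma_{D_y}(z)\sigma_D(y)$, because $(1-P_{D_z})m^{(l)}(z)$ vanishes on $D_y$. Hence $c_{n+l}\le\sqrt d\,c_n$ for all $l$. For each $\eps>0$, finitely many of the open sets $\{c_n<\eps\}$ cover $\D$, and the lemma follows.
\end{proof}

We next follow a state that starts near a sink $\D$. Fix $L\ge1$ with $c_L\le1/4$ on $\D$, and put $\eta=q^{-L}/8$. Let $D\in\D$ lie over $x$, let $x'$ be near $x$, and let $B:H\to\xi_{x'}$ have $\|B\|_2=1$. For $y\in r^{-Ln}x$ and $z\in r^{-L}y$ write
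\[
B_y=m^{(Ln)}(y')B,\quad Q_y=1-P_{\tau_yD_y},\quad M_z=m^{(L)}(z),\quad M_z'=m^{(L)}(z').
\]
Telescoping \eqref{eq:tau}, we find a constant $C_1$, depending only on the filter and on $L$, such that
\begin{equation}\label{eq:eps}
\Big(\sum_{z\in r^{-L}y}\|M_z'-\tau_zM_z\tau_y^{-1}\|^2\Big)^{1/2}\le\eps_n:=C_1\omega(\theta^nt).
\end{equation}
Now let $(y_n)$ be the random backward orbit of $x$ under $r^L$ in which $y_n=y$ with probability $\|B_y\|_2^2$, and put
\[
\delta_n=\|Q_{y_n}B_{y_n}\|_2/\|B_{y_n}\|_2\in[0,1].
\]

\begin{lemma}\label{lem:drift}
If $t$ is small enough, then for all $n$, on the event $\{\delta_n\le\eta\}$,
\[
\E(\delta_{n+1}\mid y_n)\le\tfrac12\delta_n+\eps_n,\qquad \E(\delta_{n+1}^2\mid y_n)\le(\delta_n+\eps_n)^2 .
\]
\end{lemma}

\begin{proof}
Condition on $y_n=y$ and rescale so that $\|B_y\|_2=1$. Since $\delta_n<1$, we have $D_y\neq0$, so $D_y\in\D$. The two conditional expectations are $\sum_z\|B_z\|_2\|Q_zB_z\|_2$ and $\sum_z\|Q_zB_z\|_2^2$. As $Q_z\tau_zM_z\tau_y^{-1}(1-Q_y)=0$, \eqref{eq:eps} gives
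\[
Q_zB_z=Q_zM_z'Q_yB_y+E_z,\qquad\sum_z\|E_z\|_2^2\le\eps_n^2 .
\]
The second inequality follows, because $\sum_z(M_z')^*M'_z=1$. For the first one, note that
\[
\|B_z\|_2\le\lambda_{D_y}(z)+\eta+o(1),\qquad\|Q_zM_z'\|\le\sigma_{D_y}(z)+o(1).
\]
Therefore
\[
\sum_z\|B_z\|_2\|Q_zB_z\|_2\le\big(c_L(D_y)+q^L\eta+o(1)\big)\delta_n+\eps_n\le\tfrac12\delta_n+\eps_n.\qedhere
\]
\end{proof}

\begin{theorem}\label{th:finite}
There is at least one sink, and there are only finitely many.
\end{theorem}

\begin{proof}
For a sink $\D$, let $\Omega_\D$ be the set of states such that the closure of their set of descendants meets $\Sigma_\D$. By Lemma \ref{lem:exist} these sets cover $\Sigma$. We claim that they are open.

Let $\rho$ have its range in $D\in\D$, and let $\rho'$ be close to $\rho$. With $B=(\rho')^{1/2}$ we have $\delta_0\le\eta$ and $\eps_n\le\eta/2$ for all $n$. By Lemma \ref{lem:drift} we can choose $y_1,y_2,\dots$ successively, with $B_{y_n}\neq0$, so that $\delta_{n+1}\le\delta_n/2+\eps_n\le\eta$. Then $\delta_n\to0$. Also $\dist(y_n,y_n')\to0$ and $\tau_{y_n}\to1$. So the corresponding descendants of $\rho'$ have a limit point in $\Sigma_\D$. Thus $\Omega_\D$ contains an open neighborhood of $\Sigma_\D$. It then equals the set of states with a descendant in this neighborhood, which is open.

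By compactness, $\Sigma=\Omega_{\D_1}\cup\dots\cup\Omega_{\D_N}$ for some sinks $\D_i$. Let $\D$ be any sink, with members of dimension $k$. The set $\{P_D/k:D\in\D\}$ is closed and invariant, so it meets some $\Sigma_{\D_i}$. Thus a member of $\D$ is contained in a member of $\D_i$. The two are equal by maximality, and $\D=\D_i$.
\end{proof}

\section{The $C^*$-algebra of continuous harmonic maps}\label{sec:alg}

Except in Proposition \ref{prop:pb}, the filter has a unit $h$, and sinks are those of the normalized filter. The theorems are stated for the original filter. In the lemmas and in the proofs we normalize, and keep the notation of Section \ref{sec:dark}.

\begin{definition}
A \emph{parallel field} on a sink $\D$ is a continuous family of operators $b_D\in\End(D)$, $D\in\D$, such that $b_{D_y}=U_yb_DU_y^*$ for every $D\in\D$ and every descendant $D_y$. The parallel fields form a $C^*$-algebra $\A(\D)$ under the pointwise operations. We put
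\[
\A=\bigoplus_{\D\text{ a sink}}\A(\D).
\]
\end{definition}

The descendants of any $D\in\D$ are dense in $\D$. So evaluation at $D$ embeds $\A(\D)$ in $\End(D)$, and $\A$ is finite dimensional by Theorem \ref{th:finite}.

For $a\in\HH$ and $y\in r^{-n}x$, put $\partial_na(y)=a(y)m^{(n)}(y)-m^{(n)}(y)a(x)$. Expanding the right-hand side shows that, for $a,b\in\HH$,
\begin{equation}\label{eq:carre}
R^n(a^*b)(x)-a(x)^*b(x)=\sum_{y\in r^{-n}x}\partial_na(y)^*\,\partial_nb(y).
\end{equation}

\begin{lemma}\label{lem:par}
Let $a\in\HH$ and let $\D$ be a sink. Then $a$ maps each $D\in\D$ into itself, and the restrictions $a|_D$ form a parallel field.
\end{lemma}

\begin{proof}
A continuous real function $\phi$ on $\D$ with $\phi(D)\le\sum_{ry=x}\lambda_D(y)^2\phi(D_y)$ is constant, since the set where it is largest is compact and invariant. For $\phi(D)=\|a(x)P_D\|_2^2$, formula \eqref{eq:carre} gives
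\[
\sum_{y\in r^{-n}x}\lambda_D(y)^2\phi(D_y)-\phi(D)=\sum_{y\in r^{-n}x}\|\partial_na(y)P_D\|_2^2 .
\]
So this $\phi$ is constant, and $\partial_na(y)P_D=0$. Next, $P_Da(x)|_D$ is the average of the operators $U_y^*P_{D_y}a(y)U_y$ with weights $\lambda_D(y)^2$. By convexity the same principle applies to $\|P_Da(x)P_D\|_2^2$. Hence $\gamma=\|(1-P_D)a(x)P_D\|_2$ is constant on $\D$, and
\begin{align*}
\gamma&=\sum_{y\in r^{-n}x}\lambda_D(y)\|(1-P_{D_y})a(y)m^{(n)}(y)P_D\|_2\\
&=\sum_{y\in r^{-n}x}\lambda_D(y)\|(1-P_{D_y})m^{(n)}(y)a(x)P_D\|_2\le\sqrt d\,\|a\|\,c_n(D).
\end{align*}
Lemma \ref{lem:contr} gives $\gamma=0$. The relation $\partial_na(y)P_D=0$ now says that the field is parallel.
\end{proof}

\begin{theorem}\label{th:embed}
Let $m$ be a continuous filter with a unit $h$. Then
\[
\pi:\HH\to\A,\qquad\pi(a)_D=(h^{-1/2}ah^{-1/2})|_D,
\]
is a complete order embedding with $\pi(h)=1$. In particular $\HH$ is finite dimensional. It is isomorphic to an operator subsystem of $M_{k_1}\oplus\dots\oplus M_{k_N}$, where $N$ is the number of sinks and $k_i\le d$ is the dimension of the members of the $i$th sink.
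\end{theorem}

\begin{proof}
By Lemma \ref{lem:par}, $\pi$ is well defined, and it is unital and completely positive. Let $a\in M_n(\HH)$ be self-adjoint with $\pi(a)\ge0$. Let $\mu$ be the minimum of $\ip{v}{a(x)v}$ over all $x$ and all unit vectors $v=(v_1,\dots,v_n)\in\xi_x^n$. Since $a$ is harmonic and $R1=1$, if $v$ is a minimizer then so is each nonzero vector $(m(y)v_i)_i$, $ry=x$, after normalization. Hence the states $\sum_iv_iv_i^*$ that come from minimizers form a closed invariant set. By Lemma \ref{lem:exist}, some minimizer has all its components in one member of a sink. So $\mu\ge0$, that is, $a\ge0$. Applying this to $\pm a$ shows that $\pi$ is injective.
\end{proof}

We turn to the product. Let $a\in\HH$ be self-adjoint. By \eqref{eq:carre}, $R(a^2)\ge a^2$. So $R^n(a^2)-a^2$ increases pointwise to a bounded function $G_a\ge0$. The main step is to show that $G_a$ is small near the sinks.

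\begin{lemma}\label{lem:key}
Suppose that the original filter is square Dini, and that either its unit $h$ is square Dini or $d\le2$. Let $a\in\HH$ be self-adjoint, and let $D\subset\xi_x$ belong to a sink. Then $\tr(P_DG_a(x'))\to0$ as $x'\to x$.
\end{lemma}

\begin{proof}
Let $k=\dim D$, and let $B$ be $k^{-1/2}$ times the inclusion of $D$ in $\xi_x=\xi_{x'}$. For every $f\in\End(\xi)$,
\begin{equation}\label{eq:trace}
k^{-1}\tr\big(P_DR^{Ln}f(x')\big)=\sum_{y\in r^{-Ln}x}\tr\big(B_y^*f(y')B_y\big).
\end{equation}
We write $|u|$ for the $\ell^2$-norm of a sequence $u$. The square Dini condition gives $|\eps|=o(1)$.

\emph{First case: $h$ is square Dini.} Then the normalized filter is itself square Dini. Starting again from that filter, we may assume that $\tau_y=1$. Write $P_y=P_{D_y}=1-Q_y$, and put
\[
\ell_n=\sum_{y\in r^{-Ln}x}\lambda_D(y)\|Q_yB_y\|_2,\qquad F_n=k^{-1/2}\sum_{y\in r^{-Ln}x}\lambda_D(y)\|P_yB_y\|_1 .
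\]
Then $\ell_0=0$, $F_0=1$, and $F_n\le\sum_y\lambda_D(y)\|B_y\|_2\le1$. Fix $y$ with $\lambda_D(y)>0$ and let $z$ run over $r^{-L}y$. From $Q_zB_z=Q_zM_zQ_yB_y+Q_z(M_z'-M_z)B_y$ and \eqref{eq:eps} we get
\[
\sum_z\lambda_{D_y}(z)\|Q_zB_z\|_2\le\tfrac14\|Q_yB_y\|_2+\eps_n\|B_y\|_2 .
\]
Thus $\ell_{n+1}\le\ell_n/4+\eps_n$, and $|\ell|\le\frac43|\eps|$.

The columns $V=(M_z)_z$ and $V'=(M'_z)_z$ are isometries with $\|V-V'\|\le\eps_n$. So $K=V^*V'$ satisfies
\[
\|K-1\|\le\eps_n,\qquad K+K^*=2-(V-V')^*(V-V')\ge2-\eps_n^2 .
\]
It follows that $\|P_yKQ_y\|\le\eps_n$, and that all singular values of the compression of $K$ to $D_y$ are at least $1-\eps_n^2/2$. Since $B_y$ has rank at most $k$,
\begin{align*}
\sum_z\lambda_{D_y}(z)\|P_zB_z\|_1&=\sum_z\|P_yM_z^*M_z'B_y\|_1\ge\|P_yKB_y\|_1\\
&\ge(1-\eps_n^2/2)\|P_yB_y\|_1-\eps_n\sqrt k\,\|Q_yB_y\|_2 .
\end{align*}
Hence $F_{n+1}\ge F_n-\eps_n^2/2-\eps_n\ell_n$, and $1-F_n\le2|\eps|^2$ for all $n$.

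If $\lambda_D(y)>0$, the polar decomposition gives an isometry $J_y$ of $D$ onto $D_y$ with $\tr(J_y^*B_y)=\|P_yB_y\|_1$. Put $A_y=k^{-1/2}\lambda_D(y)J_y$, and $A_y=0$ if $\lambda_D(y)=0$. Then $\sum_y\|A_y\|_2^2=1$ and
\[
\sum_y\|A_y-B_y\|_2^2=2-2F_n\le4|\eps|^2=o(1).
\]
So for $f=a^2$ the right-hand side of \eqref{eq:trace} is
\[
\sum_y\tr\big(A_y^*a(y)^2A_y\big)+o(1)=k^{-1}\sum_y\lambda_D(y)^2\tr\big(P_ya(y)^2\big)+o(1).
\]
By Lemma \ref{lem:par} this equals $k^{-1}\tr(P_Da(x)^2)+o(1)$. The errors are uniform in $n$. Letting $n\to\infty$ and using the continuity of $a$, we obtain the claim.

\emph{Second case: $d\le2$.} Let $S$ be the first $n$ with $\delta_n>\eta$, and put $u_n=\E(\delta_n;S>n)$. We have $\delta_0=o(1)$. The first inequality of Lemma \ref{lem:drift} gives $u_{n+1}\le u_n/2+\eps_n$, so $|u|\le2(\delta_0+|\eps|)$. The second gives
\[
\E\,\delta_{\min(n,S)}^2\le\delta_0^2+\sum_j(2\eps_ju_j+\eps_j^2)\le\delta_0^2+2|\eps||u|+|\eps|^2=o(1).
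\]
Since $\delta_n\le\eta^{-1}\delta_{\min(n,S)}$, we conclude that $\E\delta_n=o(1)$.

As $k\le2$, there are real numbers $\alpha,\beta$ such that $f=a^2-\alpha a-\beta$ vanishes on $D$. By Lemma \ref{lem:par}, $f(y)$ vanishes on $D_y$ for every $y$. So $\|f(y')(1-Q_y)\|=o(1)$, and the right-hand side of \eqref{eq:trace} is bounded by $\|f\|\,\E\delta_n+o(1)=o(1)$. Since $R^nf-f=R^n(a^2)-a^2$ and $\tr(P_Df(x'))=o(1)$, the claim follows.
\end{proof}

\begin{theorem}\label{th:main}
Let $m$ be a filter with a unit $h$. Assume one of the following:
\begin{enumerate}
\item $m$ is Dini;
\item $m$ and $h$ are square Dini, for instance $m$ is square Dini and $h=1$;
\item $m$ is square Dini and $d\le2$.
\end{enumerate}
Then for all $a,b\in\HH$ the limit
\[
a*b=\lim_{n\to\infty}R^n(ah^{-1}b)
\]
exists uniformly on $X$. With this product, the pointwise adjoint and the norm $\|h^{-1/2}ah^{-1/2}\|$, the space $\HH$ is a finite dimensional $C^*$-algebra, and $\pi$ is an injective $*$-homomorphism. Every simple summand of $\HH$ is a matrix algebra of size at most $d$.
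\end{theorem}

\begin{proof}
Let $a\in\HH$ be self-adjoint. The functions $R^nG_a=G_a+a^2-R^n(a^2)$ decrease pointwise to $0$. We claim that $\gamma_n=\sup_x\|R^nG_a(x)\|$ tends to $0$. In case (1) this follows from the equicontinuity in Lemma \ref{lem:dini}, which is preserved by normalization.

In cases (2) and (3), fix $\eps>0$. A state with range in $D$ is dominated by $P_D$, and $G_a$ is bounded. So Lemma \ref{lem:key} gives an open set $O\subset\Sigma$ that contains every $\Sigma_\D$ and on which $\tr(\rho G_a)\le\eps$. By Lemma \ref{lem:exist}, every state $\rho$ has a descendant in $O$. By compactness there are $l$ and $p\in(0,1)$, independent of $\rho$, such that this descendant can be taken of level $j\le l$ and of weight at least $p$. Now $\tr(\rho R^{n+j}G_a)$ is the weighted average of $\tr(\rho'R^nG_a)$ over the descendants $\rho'$ of level $j$. Hence
\[
\tr(\rho R^{n+l}G_a)\le\tr(\rho R^{n+j}G_a)\le\eps+(1-p)\max(\gamma_n-\eps,0).
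\]
Taking the supremum over $\rho$ and iterating, we get $\lim_n\gamma_n\le\eps$. This proves the claim.

For self-adjoint $a,b\in\HH$, formula \eqref{eq:carre} and the Cauchy--Schwarz inequality give
\[
\|R^{n+j}(ab)(x)-R^n(ab)(x)\|\le\|R^nG_a(x)\|^{1/2}\|R^nG_b(x)\|^{1/2}.
\]
By bilinearity, $R^n(ab)$ converges uniformly for all $a,b\in\HH$, and the limit lies in $\HH$. By Lemma \ref{lem:par}, the compression of $R^n(ab)$ to a member $D$ of a sink is $a|_D\,b|_D$ for every $n$. So $\pi(a*b)=\pi(a)\pi(b)$. A unital complete order embedding is isometric. Theorem \ref{th:embed} therefore identifies $\HH$ with a $C^*$-subalgebra of $\A\subset\bigoplus_iM_{k_i}$.
\end{proof}

For Dini filters, nothing restricts the values of harmonic functions on the sinks.

\begin{theorem}\label{th:onto}
If $m$ is a Dini filter with a unit, then $\pi$ is an isomorphism
\[
\HH\cong\bigoplus_{\D\text{ a sink}}\A(\D).
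\]
In particular, the minimal projections of $\HH$ correspond to the minimal nonzero parallel fields of projections on the individual sinks.
\end{theorem}

\begin{proof}
It suffices to show that each projection $b\in\A$ lies in $\pi(\HH)$. For $j=0,1$, let $Z_j$ be the set of unit vectors $v$ that lie in a member $D$ of some sink and satisfy $b_Dv=jv$. These sets are compact. They are stable under the maps $U_y$, because $b$ is parallel.

We claim that $v\in Z_0$ and $w\in Z_1$ are orthogonal whenever they lie in the same fibre. Suppose not, and choose such a pair with $\gamma=|\ip vw|>0$ as large as possible. Let $D\ni v$ and $E\ni w$ be corresponding members of sinks, over the point $x$. Then
\[
\gamma\le\sum_{y\in r^{-n}x}|\ip{m^{(n)}(y)v}{m^{(n)}(y)w}|\le\gamma\sum_{y\in r^{-n}x}\lambda_D(y)\lambda_E(y)\le\gamma .
\]
So $\lambda_D=\lambda_E$, and the normalized images of $v$ and $w$ again form a maximizing pair. For each $n$ there is $y\in r^{-n}x$ with $\lambda_D(y)>0$ and $\sigma_D(y)\le c_n(D)\lambda_D(y)$. For this $y$, every unit vector of $E_y$ is within $c_n(D)$ of $D_y$. Passing to a limit, we obtain a maximizing pair for which $E\subset D$. Then $E=D$ by maximality. So $v$ and $w$ lie in the kernel and the range of the same projection $b_D$, a contradiction.

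Let $\eps>0$. For $x\in X$ choose $f_x\in\End(\xi)$ whose value at $x$ is the projection onto the span of $Z_1\cap\xi_x$. By the claim and compactness, $\|f_xv-jv\|\le\eps$ for all $v\in Z_j$ over some neighborhood of $x$. A partition of unity gives $f\in\End(\xi)$ with $\|fv-jv\|\le\eps$ for all $v\in Z_j$, $j=0,1$. Thus $\|P_Df|_D-b_D\|\le2\eps$ for every member $D$ of a sink. Since $b$ is parallel, the same bound holds for $R^nf$. It therefore holds for the limit $T_1f\in\HH$ given by Lemma \ref{lem:dini}. So $b$ lies in the closure of the finite dimensional space $\pi(\HH)$.
\end{proof}

Under the Dini condition one can also do without the unit. We use two results of Choi and Effros \cite{CE77}. A matrix ordered space with an Archimedean matrix order unit is an operator system. The range of a unital completely positive projection on a $C^*$-algebra is completely order isomorphic to a $C^*$-algebra.

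\begin{proposition}\label{prop:pb}
If $m$ is Dini and $\sup_n\|R^n\|<\infty$, then $\HH$ is a finite dimensional $C^*$-algebra, possibly zero.
\end{proposition}

\begin{proof}
Assume $\HH\ne0$, and put $h=T_11$ with $T_1$ as in Lemma \ref{lem:dini}. For self-adjoint $a\in M_n(\HH)$ we have $\pm a\le\|a\|\,(1_n\otimes h)$, and the positive cones are closed. So $\HH$ can be realized as an operator system in some $B(H)$, with $h$ acting as the identity. The bidual $\End(\xi)^{**}$ is a corner of a matrix algebra over a commutative von Neumann algebra, so it is injective. Hence the inclusion $\HH\to\End(\xi)^{**}$ extends to a completely positive map on $B(H)$. Since $T_1$ has finite rank, $T_1^{**}$ takes its values in $\HH$. The composition of these two maps is a unital completely positive projection of $B(H)$ onto $\HH$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Low-pass filters}
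Let $m$ be normalized and let $rx_0=x_0$. Suppose that $m(x_0)$ satisfies the $E(l)$ condition used in \cite[Section 6]{DR07}: its only eigenvalue of modulus one is $1$, with algebraic and geometric multiplicity $l$. Let $E_1$ be the eigenspace.

\begin{corollary}
The family $\{E_1\}$ is a sink. If $m$ is Dini, then
\[
\HH\cong M_l\oplus\bigoplus_{\D\neq\{E_1\}}\A(\D),
\]
and $\dim\HH=l^2$ if and only if there is no other sink.
\end{corollary}

\begin{proof}
Since $R1=1$, the map $m(y)$ vanishes on $E_1$ for each preimage $y\ne x_0$ of $x_0$. So $E_1$ is dark and is its own only descendant, with $U_{x_0}=1$. If $D\supset E_1$ is dark, then the powers of $m(x_0)$ are isometric on $D$. They converge to an operator of rank $l$, so $D=E_1$. Now apply Theorem \ref{th:onto}.
\end{proof}

The summand $M_l$ is the one found in \cite{DR07}, where $\dim\HH=l^2$ is a hypothesis of the theorem on strong convergence of the cascade algorithm.

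\subsection{Sharpness of the square Dini condition}
In this subsection and the next, $X=\T=\R/\Z$, $r(x)=2x$ and $\xi=\T\times\C^d$. We prescribe the filter over finitely many arcs and then use the following lemma.

\begin{lemma}\label{lem:ext}
Let $K\neq\T$ be a nonempty finite union of nondegenerate closed arcs. Let $m:r^{-1}K\to M_d$ be continuous, vanish outside the interior of $K$, and satisfy $\sum_{ry=x}m(y)^*m(y)=1$ for $x\in K$. Let $\HH_K$ be the space of continuous $a:K\to M_d$ with $Ra=a$ on $K$.

Then $m$ extends to a normalized filter that is Lipschitz on each arc complementary to $r^{-1}K$, and for which the restriction map $\HH\to\HH_K$ is a complete order isomorphism.
\end{lemma}

\begin{proof}
Over an arc complementary to $K$ we need a path of isometries $\C^d\to\C^d\oplus\C^d$ with given endpoints $V_0,V_1$, one block for each inverse branch. Take a matrix polynomial $W(\zeta)$ with $W(0)=V_0$, $W(1)=V_1$, and with both blocks of $W(2)$ equal to $1$. The determinants of the blocks have finitely many zeros. Join $0$ to $1$ by a polygonal path in $\C$ that avoids these zeros except possibly at its ends, and use $W(W^*W)^{-1/2}$ along it. We obtain an extension with $m(y)$ invertible whenever $ry\notin K$.

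Every point has an iterated preimage in $K$, and the matrices along the way are invertible until $K$ is first reached. With one more step, every state has a descendant over the interior of $K$. We also have $R1_K\ge1_K$. By compactness, $R^l1_K\ge p$ for some $l$ and $p>0$. Then $R^l1_{\T\setminus K}\le(1-p)1_{\T\setminus K}$. So $R^nf\to0$ uniformly and exponentially fast for every bounded $f$ that vanishes on $K$.

It follows that $a=\lim_nR^n(1_Ka)$ for $a\in\HH$, so restriction is a complete order embedding. If $f$ is a continuous extension of $a\in\HH_K$, then $Rf-f$ vanishes on $K$. So $R^nf$ converges uniformly to a harmonic extension of $a$.
\end{proof}

\begin{theorem}\label{th:all}
Let $\omega$ be a modulus that is not square Dini. Let $S$ be any operator subsystem of $M_{k_1}\oplus\dots\oplus M_{k_N}$, where $k_j\le d$. Then there is a normalized $d\times d$ filter for the doubling map, with modulus $\omega$ and $m(0)=1$, such that $\HH$ is unitally completely order isomorphic to $S$.
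\end{theorem}

\begin{proof}
Using the embeddings $b\mapsto b\oplus k_j^{-1}\tr(b)1_{d-k_j}$, we may assume that all $k_j=d$. A self-adjoint functional that vanishes at $1$ is a multiple of a difference of two positive unital functionals. So there are positive unital functionals $\phi_i^\pm$, $1\le i\le p$, with
\[
S=\{b=(b_1,\dots,b_N):\phi_i^+(b)=\phi_i^-(b)\text{ for all }i\}.
\]

For each $\phi=\phi_i^\pm$ the map $b\mapsto\phi(b)1_d$ is unital and completely positive. Hence it has a Kraus representation, which we pad with zeros and write as
\[
\phi(b)1_d=\sum_{w\in\{0,1\}^s}A_w^*b_{j(w)}A_w,\qquad s\ge1.
\]
We factor it along a binary tree, as in \cite{AO08}. For shorter words $v$, define recursively $A_v=(A_{v0}^*A_{v0}+A_{v1}^*A_{v1})^{1/2}$, so that $A_\emptyset=1$. There are matrices $m_{v0},m_{v1}$ with
\[
m_{v0}^*m_{v0}+m_{v1}^*m_{v1}=1,\qquad m_{v0}A_v=A_{v0},\qquad m_{v1}A_v=A_{v1}.
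\]
Their product along the branch that ends at $w$ is $A_w$.

Choose distinct periodic orbits $O_1=\{0\},O_2,\dots,O_N,C_1,\dots,C_p$. In each $C_i$ choose two distinct points $c_i^\pm$, and let $e_i^\pm$ be the preimage of $c_i^\pm$ outside $C_i$. Identify the tree for $\phi_i^\pm$ with the first $s$ levels of preimages of $e_i^\pm$. Continue each leaf $w$ by a single backward orbit that converges to $O_{j(w)}$. All the vertices so obtained are distinct and nonperiodic, because the root of a vertex is the last nonperiodic point of its forward orbit.

Let $K_j$ be the union of the closed arcs of radius $\alpha$ about the points of $O_j$. For a suitable small $\alpha$, all these arcs are disjoint, no vertex lies on their boundary, and $K_j$ misses the orbits $C_i$, the trees, and the backward orbits that converge to some $O_{j'}\neq O_j$. Stop each backward orbit at its first vertex in $\bigcup_jK_j$, and call that vertex terminal. Let $K$ be the union of the $K_j$ and of the closed arcs of radius $\beta$ about the nonterminal vertices and the points of the $C_i$. We take $\beta$ so small that all the arcs in $K$ are disjoint, that the $\beta$-arcs about terminal vertices lie in $\bigcup_jK_j$, and that $\omega(\beta)\le1$.

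Let $x\notin\bigcup_iC_i$ be the centre of one of the arcs, let $x+t$ lie in that arc, and let $ry=x$. We put $m(y+t/2)=m_v$ if $y$ is the vertex $v$ of a tree. We put $m(y+t/2)=1$ if $y$ is the next point of one of the chosen backward orbits or of an $O_j$. Otherwise $m(y+t/2)=0$. For $c\in C_i$, with preimages $\hat c\in C_i$ and $e\notin C_i$, and for $|t|\le\beta$, we put
\[
m(\hat c+t/2)=\cos\vartheta,\qquad m(e+t/2)=\sin\vartheta .
\]
Here $\vartheta=\omega(|t|)$ if $c=c_i^+$ and $t>0$, or if $c=c_i^-$ and $t<0$, and $\vartheta=0$ otherwise. Lemma \ref{lem:ext} extends $m$ to a normalized filter with modulus $\omega$.

It remains to compute $\HH_K$. A function $a\in\HH_K$ equals a constant $b_j$ on $K_j$, since it is constant along backward orbits that converge to $O_j$. It is then constant on the arc about each vertex, and it equals $\phi_i^\pm(b)$ about $e_i^\pm$. For $c\in C_i$ and $\pm t>0$, the equation $Ra=a$ reads
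\[
a(c+t)-\phi_i^\pm(b)=\cos^2\vartheta\,\big(a(\hat c+t/2)-\phi_i^\pm(b)\big).
\]
When we iterate it, the product of the cosines tends to $0$, because $\omega$ is not square Dini. So $a=\phi_i^+(b)$ to the right of $c$ and $a=\phi_i^-(b)$ to the left. Continuity forces $b\in S$. Conversely, for $b\in S$ these formulas define an element of $\HH_K$. Both maps $a\mapsto b$ and $b\mapsto a$ are unital and completely positive.
\end{proof}

\begin{example}\label{ex:square}
The space $S=\{b\in\C^4:b_1+b_2=b_3+b_4\}$ is allowed for every $d\ge1$. It has dimension three, and its positive cone has four extreme rays. The only $C^*$-algebra of dimension three is $\C^3$, so $S$ is not order isomorphic to a $C^*$-algebra.
\end{example}

\subsection{Sharpness of the Dini condition}
The next filter is obtained from a rough normalized filter by a continuous change of frame. The change of frame spreads each irregularity over many scales.

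\begin{theorem}\label{th:three}
Let $\omega$ be a modulus that is not Dini, and let $d\ge3$. There is a $d\times d$ filter for the doubling map, with modulus $\omega$ and with a unit, such that $\HH$ is completely order isomorphic to
\[
S=\{b\in M_{d-1}:b_{11}=b_{22}\}.
\]
This space is not order isomorphic to a $C^*$-algebra.
\end{theorem}

\begin{proof}
\emph{The arcs.} Let $I=[3/16,1/4]$, $\psi_-(x)=(x+6)/32$ and $\psi_+(x)=(x+7)/32$. These are inverse branches of $r^5$, and they map $I$ to disjoint arcs in its interior. In units of $1/256$ we have $I=[48,64]$, and the arcs $r^i\psi_\pm I$, $1\le i\le4$, are
\begin{gather*}
[99,100],\ [198,200],\ [140,144],\ [24,32],\\
[115,116],\ [230,232],\ [204,208],\ [152,160].
\end{gather*}
Let $K$ be the disjoint union of $I$ and of these eight arcs, each of the eight enlarged by $1/512$ at both ends. Over the enlarged arc $r^i\psi_\pm I$, put $\tilde m=1$ on the inverse branch that leads to $r^{i-1}\psi_\pm I$, and $\tilde m=0$ on the other. Over $I$ put
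\[
\tilde m(r^4\psi_\pm x)=2^{-1/2}N_\pm(x),
\]
where $N_\pm$ are continuous functions with $N_+^*N_++N_-^*N_-=2$, defined below. Extend $\tilde m$ by Lemma \ref{lem:ext}. Its harmonic functions are then identified, as a matrix ordered space, with the continuous solutions on $I$ of
\begin{equation}\label{eq:I}
a(x)=\frac12\sum_\pm N_\pm(x)^*a(\psi_\pm x)N_\pm(x).
\end{equation}

\emph{The matrices.} For $u\in\R^{d-1}$ with $\|u\|\le1/2$, put $\kappa=(1-\|u\|^2)^{1/2}$ and
\[
N(u)=\begin{pmatrix}1_{d-1}&u\\0&\kappa\end{pmatrix},\qquad\Phi_u(a)=\frac12\sum_\pm N(\pm u)^*aN(\pm u).
\]
Multiplying out gives
\begin{equation}\label{eq:Phi}
\Phi_u\begin{pmatrix}b&v\\w^*&c\end{pmatrix}=\begin{pmatrix}b&\kappa v\\\kappa w^*&\kappa^2c+u^*bu\end{pmatrix},
\end{equation}
and in particular $\Phi_u(1)=1$.

Since $\omega$ is not Dini, there are integers $0=n_1<n_2<\cdots$ and numbers $\alpha_n$ with
\[
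0\le\alpha_n\le\omega(32^{-n}),\qquad\sum_{n_j\le n<n_{j+1}}\alpha_n=1\quad(j\ge1).
\]
For $n_j\le n<n_{j+1}$ put $s_n=\sum_{n\le i<n_{j+1}}\alpha_i$. Let $\eta_j=1/(2\sqrt j)$.

Let $\Gamma=[52/256,56/256]$, an arc between $\psi_-I$ and $\psi_+I$. Let $e_1,e_2$ be the first two basis vectors of $\R^{d-1}$. Choose a Lipschitz map $\chi$ from $\Gamma$ onto the union of the segments $[0,e_1]$ and $[0,e_2]$ that vanishes at the ends of $\Gamma$. For $x_0\in\Gamma$ and signs $\nu_1,\nu_2,\dots$, write $x_n=\psi_{\nu_n}\cdots\psi_{\nu_1}x_0$. The arcs $\psi_{\nu_n}\cdots\psi_{\nu_1}\Gamma$, $n\ge0$, are pairwise disjoint. We define
\begin{align*}
N_\pm(x_n)&=N(\pm\eta_j\chi(x_0))&&\text{if }n=n_j,\\
g(x_n)&=N(s_n\nu_{n_j+1}\eta_j\chi(x_0))&&\text{if }n_j<n<n_{j+1}.
\end{align*}
At all other points of $I$, these functions are equal to $1$. They are continuous, because $\eta_j\to0$ and $\chi$ vanishes at the ends of $\Gamma$. Extend $g$ to $\T$ by $g(r^i\psi_\pm x)=g(\psi_\pm x)$ for $x\in I$ and $1\le i\le4$, and by $g=1$ elsewhere. Then $g$ is continuous and invertible. Our filter is
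\[
m(y)=g(y)^{-1}\tilde m(y)g(ry).
\]
The map $a\mapsto g^*ag$ carries the harmonic functions of $\tilde m$ onto those of $m$, and $g^*g$ is a unit.

\emph{The modulus of $m$.} Outside $r^{-1}I$ we have $g(y)=g(ry)$ wherever $\tilde m(y)\ne0$, and there either $g(y)=1$ or $\tilde m(y)=1$. So $m=\tilde m$ outside $r^{-1}I$, where it is Lipschitz. On $r^{-1}I$,
\[
\sqrt2\,m(r^4\psi_\pm x)=g(\psi_\pm x)^{-1}N_\pm(x)g(x).
\]
This equals $1$ unless $x$ is one of the points $x_n$. If $x=x_n$ with $n_j\le n<n_{j+1}$, and $\nu_{n+1}$ is the sign $\pm$, it equals
\[
N((s_n-\alpha_n)u)^{-1}N(s_nu),\qquad u=\nu_{n_j+1}\eta_j\chi(x_0).
\]
This expression is smooth in $(s_n,\alpha_n,u)$ and equals $1$ when $\alpha_n=0$ or $u=0$. So on each arc of level $n$ it has Lipschitz constant at most $C32^n\omega(32^{-n})$ as a function of $x$, and it equals $1$ at the ends. The arc is shorter than $32^{-n}$, and $32^n\omega(32^{-n})t\le\omega(t)$ for $t\le32^{-n}$ by concavity. Since the arcs are disjoint, $m$ has modulus $\omega$.

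\emph{The harmonic functions.} Let $a$ be a continuous solution of \eqref{eq:I}, and let $\Lambda\subset I$ be the Cantor set with $\Lambda=\psi_-\Lambda\cup\psi_+\Lambda$. On $\Lambda$ we have $N_\pm=1$, so iterating \eqref{eq:I} shows that $a$ is constant there, say
\[
a|_\Lambda=a_0=\begin{pmatrix}b&v\\w^*&c\end{pmatrix}.
\]
Let $i\in\{1,2\}$ and choose $x_0$ with $\chi(x_0)=e_i$. The points $x_n$ approach $\Lambda$, so $a(x_n)\to a_0$ uniformly in the signs. Iterating \eqref{eq:I} gives
\[
a(x_{n_j})=\lim_{J\to\infty}\Phi_{\eta_je_i}\circ\dots\circ\Phi_{\eta_Je_i}(a_0).
\]
By \eqref{eq:Phi}, each factor fixes $b$, multiplies $v$ and $w$ by its $\kappa$, and multiplies $c-b_{ii}$ by $\kappa^2$. Since $\sum_j\eta_j^2=\infty$, the limit is $b\oplus b_{ii}$. Letting $j\to\infty$, we obtain $a_0=b\oplus b_{11}=b\oplus b_{22}$, so $b\in S$.

Conversely, if $b\in S$, then $b\oplus b_{11}$ is fixed by $\Phi_u$ whenever $u$ is a multiple of $e_1$ or $e_2$. So it is a constant solution of \eqref{eq:I}. Iterating \eqref{eq:I} also shows that a continuous solution that vanishes on $\Lambda$ is zero. Hence the solutions are exactly these constants, and $\HH\cong S$.

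Finally, the positive elements of $S$ supported in the upper left $2\times2$ corner form a face of the positive cone. This face is a circular cone of dimension three. In a finite dimensional $C^*$-algebra every face is the positive cone of a corner, so a face of dimension three has only three extreme rays.
\end{proof}

\begin{corollary}\label{cor:sharp}
Fix a rank $d$ and a modulus $\omega$, and consider the filters of rank $d$ with modulus $\omega$.
\begin{enumerate}
\item $\HH$ is a $C^*$-algebra for all normalized filters if and only if $\omega$ is square Dini.
\item If $d\le2$, then $\HH$ is a $C^*$-algebra for all filters with a unit if and only if $\omega$ is square Dini.
\item If $d\ge3$, then $\HH$ is a $C^*$-algebra for all filters with a unit if and only if $\omega$ is Dini. The same holds for the class of filters with $\sup_n\|R^n\|<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
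Sufficiency is Theorem \ref{th:main} and Proposition \ref{prop:pb}. Necessity follows from Theorem \ref{th:all} with Example \ref{ex:square}, and from Theorem \ref{th:three}.
\end{proof}

\begin{remark}
The Dini condition is also sharp in Theorem \ref{th:onto}, already for normalized filters with $d=2$. In the proof of Theorem \ref{th:three}, take instead $g=1$ and
\[
N_\pm(x_n)=\operatorname{diag}\big(e^{\mathrm i\alpha_n\chi(x_0)},1\big)\qquad(n\ge0),
\]
where $\chi$ now maps $\Gamma$ onto $[0,1]$. The same estimate shows that this filter has modulus $\omega$. The full fibres over $\bigcup_{i=0}^4r^i\Lambda$ form a sink with $\A(\D)=M_2$. If $\chi(x_0)=1$, then \eqref{eq:I} gives $a(x_0)_{12}=\lim_{j}e^{-\mathrm ij}(a_0)_{12}$, which forces $(a_0)_{12}=0$. So $\pi$ is not onto.
\end{remark}

\subsection{The role of the unit}
For filters that are only continuous, the unit in Theorem \ref{th:embed} cannot be replaced by the condition $\sup_n\|R^n\|<\infty$.

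\begin{example}
Let $r$ be the shift on $X=\{0,1\}^{\mathbb N}$. For $j\ge0$ let $J_j=\{2^j,\dots,2^{j+1}-1\}$, and let $X_j$ be the set of sequences $x=0^k10^l1\cdots$ with $k\ge0$ and $l\in J_j$. For such $x$ put
\[
W(1x)=2^{-j}1_{J_j}(k),\qquad W(0x)=\begin{cases}1,&k<2^{j+1},\\k^2/(k+1)^2,&k\ge2^{j+1}.\end{cases}
\]
For all other $x$ put $W(1x)=0$ and $W(0x)=1$. These two functions of $x$ are locally constant except at $0^\infty$, and $W(1x)\le2/k$, $W(0x)\ge1-2/k$. So $m=\sqrt W$ is a continuous scalar filter.

Let $a_j(x)=2^{-j}\#\{i\in J_j:i\ge k\}$ on $X_j$, and $a_j=0$ elsewhere. This function is locally constant. Steps of positive weight preserve $X_j$ and its complement, and on $X_j$ we have $Ra_j(x)=a_j(0x)+2^{-j}1_{J_j}(k)=a_j(x)$. The $a_j$ have disjoint supports, so $\dim\HH=\infty$.

Nevertheless $R$ is power bounded. Outside $\bigcup_jX_j$ we have $R^n1=1$. For $x\in X_j$, let $u_n$ be the total weight of the backward paths of length $n$ from $x$ whose last step adds a $1$, with $u_n=0$ for $n\le0$. Then
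\[
u_n=2^{-j}\Big(1_{J_j}(k+n-1)+\sum_{i\in J_j}u_{n-1-i}\Big)\qquad(n\ge1).
\]
So $u_n\le2^{-j}$ for $n\le2^j$, and $u_n\le2^{1-j}$ for $n\le2^{j+1}$. For larger $n$ the first term vanishes, and $u_n\le2^{1-j}$ by induction. Adding $i$ zeros after the last $1$ has weight $1$ for $i\le2^{j+1}$, and weight $(2^{j+1}/i)^2$ otherwise. These weights add up to at most $5\cdot2^j$. The path that adds only zeros has weight at most $1$. Hence $R^n1\le11$ for all $n$.
\end{example}

For $d\le2$ and power bounded $R$ without a unit, the Dini condition is sufficient for $\HH$ to be a $C^*$-algebra and the square Dini condition is necessary, in the sense of Corollary \ref{cor:sharp}. We have not determined the exact threshold in that case.

\begin{thebibliography}{BFPP19}

\bibitem[AO08]{AO08} E. Andersson and D. K. L. Oi, \emph{Binary search trees for generalized measurements}, Phys. Rev. A \textbf{77} (2008), 052104.

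\bibitem[BFPP19]{BFPP19} T. Benoist, M. Fraas, Y. Pautrat and C. Pellegrini, \emph{Invariant measure for quantum trajectories}, Probab. Theory Related Fields \textbf{174} (2019), 307--334.

\bibitem[BPS24]{BPS24} T. Benoist, C. Pellegrini and A. Szczepanek, \emph{Dark subspaces and invariant measures of quantum trajectories}, arXiv:2409.18655.

\bibitem[CE77]{CE77} M.-D. Choi and E. G. Effros, \emph{Injectivity and operator spaces}, J. Funct. Anal. \textbf{24} (1977), 156--209.

\bibitem[CR90]{CR90} J.-P. Conze and A. Raugi, \emph{Fonctions harmoniques pour un op\'erateur de transition et applications}, Bull. Soc. Math. France \textbf{118} (1990), 273--310.

\bibitem[DGH00]{DGH00} V. Dobri\'c, R. Gundy and P. Hitczenko, \emph{Characterizations of orthonormal scale functions: a probabilistic approach}, J. Geom. Anal. \textbf{10} (2000), 417--434.

\bibitem[DR07]{DR07} D. E. Dutkay and K. R\o ysland, \emph{The algebra of harmonic functions for a matrix-valued transfer operator}, J. Funct. Anal. \textbf{252} (2007), 734--762; arXiv:math/0611539.

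\bibitem[DR08]{DR08} D. E. Dutkay and K. R\o ysland, \emph{Covariant representations for matrix-valued transfer operators}, Integral Equations Operator Theory \textbf{62} (2008); arXiv:math/0701453.

\bibitem[Gl\"u15]{Glu15} J. Gl\"uck, \emph{On the peripheral spectrum of positive operators}, arXiv:1503.02430.

\bibitem[J\"O03]{JO03} A. Johansson and A. \"Oberg, \emph{Square summability of variations of $g$-functions and uniqueness of $g$-measures}, Math. Res. Lett. \textbf{10} (2003), 587--601.

\bibitem[J\"OP07]{JOP07} A. Johansson, A. \"Oberg and M. Pollicott, \emph{Countable state shifts and uniqueness of $g$-measures}, Amer. J. Math. \textbf{129} (2007); arXiv:math/0509109.

\bibitem[Jon15]{Jon15} A. Jonsson, \emph{Invariant sets for QMF functions}, arXiv:1510.02281.

\bibitem[Law91]{Law91} W. M. Lawton, \emph{Necessary and sufficient conditions for constructing orthonormal wavelet bases}, J. Math. Phys. \textbf{32} (1991), 57--61.

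\bibitem[LW00]{LW00} J. C. Lagarias and Y. Wang, \emph{Orthogonality criteria for compactly supported refinable functions and refinable function vectors}, J. Fourier Anal. Appl. \textbf{6} (2000), 153--170.

\bibitem[MK06]{MK06} H. Maassen and B. K\"ummerer, \emph{Purification of quantum trajectories}, Dynamics \& Stochastics, IMS Lecture Notes Monogr. Ser. \textbf{48} (2006), 252--261.

\bibitem[Wal75]{Wal75} P. Walters, \emph{Ruelle's operator theorem and $g$-measures}, Trans. Amer. Math. Soc. \textbf{214} (1975), 375--387.

\end{thebibliography}

\end{document}
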